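\documentclass{amsart}
\usepackage{amssymb,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\M{\mathrm{M}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\G{\mathbb{G}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\bcube{\overline{\square}}
\def\mSH{\mathrm{mSH}_{S^1}}
\def\mSm{\mathrm{mSm}}
\def\Sm{\mathrm{Sm}}
\def\wE{\mathrm{w}E}
\def\exc{\omega^{\mathrm{exc}}}
\def\tF{\widetilde{F}}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The Hasse--Arf theorem in motivic homotopy theory}
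\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hasse--Arf theorem for every cohomology theory represented in the $S^1$-stable motivic homotopy category with modulus, over any quasi-compact and quasi-separated base and without transfers.
In the first part, we decompose the motive of the toric modulus pair of a rational polytope as a sum over its primitive interior lattice points. This gives a K\"unneth formula for wild motives, and shows that the category is generated by products of smooth schemes with the pairs $(\PP^1,r[\infty])$.
In the second part, we attach an Abbes--Saito conductor to a cohomology class on the complement of a smooth divisor. When finite, it is an integer. It vanishes exactly on tame classes, and in characteristic $p$ it satisfies $\sw(pa)\le\sw(a)/p$.
As an application, the motivic filtration of any reciprocity sheaf over a perfect field depends only on the round-up of the modulus.
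\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The upper ramification breaks of a Galois extension of local fields are rational numbers. The Hasse--Arf theorem says that they are integers when the extension is abelian. Integral conductors also occur for Galois cohomology in higher degree \cite{Kato}, for differential forms, and for connections of rank one. In this paper we show that, for divisors on smooth schemes, integrality is a general property of stable motivic homotopy theory.

We work in the category $\mSH(S)$ of Koizumi--Miyazaki--Saito \cite{KMS}. It contains a motive $\M(X,D)$ for each smooth $S$-scheme $X$ with an effective relative simple normal crossing $\Q$-divisor $D$. Their \emph{tame} Hasse--Arf theorem says that $\M(X,D)$ does not change as a multiplicity of $D$ varies in $(0,1]$. Wild ramification corresponds to multiplicities greater than $1$, and this is the range we study.

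The naive extension $\M(X,\lceil D\rceil)\simeq\M(X,D)$ is false. Indeed, over a perfect field, the Hodge cohomology of $(X,\frac23D)$ is representable as a functor of $(X,D)$, and it jumps at multiplicity $\frac32$. So we attach an intrinsic conductor to each cohomology class, and prove integrality for this conductor.

\subsection{Conductors of cohomology classes}

Let $E\in\mSH(S)$. A \emph{chart} is a pair $(X,Z)$ with $X\in\Sm_S$ and $Z=\dv(z)$, where $z$ is the first component of some \'etale map $X\to\A^\nu_S$. Every smooth divisor is locally of this form. A class $a\in E^q(X-Z)$ is \emph{tame} if it comes from $E^q(X,Z)$.

Let $c\in\Q_{>0}$. We say that $a$ is \emph{$c$-bounded} if $f^*a-g^*a$ is tame whenever two morphisms of charts $f,g\colon(Y,B)\to(X,Z)$ are logarithmically congruent modulo $cf^*Z$ (Definition \ref{def:bounded}). This is modelled on the logarithmic ramification condition of Abbes--Saito \cite{AS02,AS11}. We put
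\[
\sw(a)=\inf\{c\mid a\text{ is $c$-bounded}\}\in\R_{\ge0}\cup\{\infty\}.
\]

\begin{theorem}[Hasse--Arf theorem]\label{thm:A}
Let $S$ be a qcqs scheme, $E\in\mSH(S)$, $(X,Z)$ a chart, and $a\in E^q(X-Z)$.
\begin{enumerate}
\item $\sw(a)=0$ if and only if $a$ is tame.
\item If $a$ is $c$-bounded with $c\ge1$, then $a$ is $\lfloor c\rfloor$-bounded. The conductor $\sw(a)$ is an integer or $\infty$.
\item If $a$ comes from $E^q(X,rZ)$ with $r\in\Q_{>0}$, then $\sw(a)<r$.
\item If a prime $p$ is zero on $S$, then $\sw(pa)\le\sw(a)/p$.
\end{enumerate}
\end{theorem}

Over a normal base, the logarithmic motivic spectra of Binda--Park--\O stv\ae r \cite{BPO} embed in $\mSH(S)$ by \cite[\S4.2]{KMS}. So the theorem applies to all of them, including logarithmic THH and TC.

\subsection{Motives of toric modulus pairs}

Put $\bcube^r=(\PP^1,r[\infty])$ and
\[
W_r=\fib(\M(\bcube^r)\to\M(S)),\qquad \T=\M(\PP^1,[0]+[\infty]).
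\]
Thus $W_r=0$ for $0<r\le1$. Let $P\subset\R^n$ be a rational polytope with $0$ in its interior. Choose a complete smooth fan $\Sigma$ on whose cones $h_P(v)=\sup_{m\in P}(-\langle m,v\rangle)$ is linear. Let $\mathcal X_P=(X_\Sigma,\sum_v h_P(v)D_v)$, where $D_v$ runs over the toric prime divisors.

\begin{theorem}[Toric decomposition]\label{thm:B}
Let $S$ be a qcqs scheme. The following hold in $\mSH(S)$.
\begin{enumerate}
\item Let $m$ run over the primitive lattice points in the interior of $P$, and put $r_m=\max\{r\mid rm\in P\}$. Then
\[
\M(\mathcal X_P)\simeq\T^{\otimes n}\oplus\bigoplus_m W_{r_m}\otimes\T^{\otimes(n-1)}.
\]
\item (K\"unneth formula) For rational $r_1,\dots,r_n\ge1$ we have, naturally in the $r_i$,
\[
W_{r_1}\otimes\dots\otimes W_{r_n}\simeq\bigoplus_{m\in\Z_{>0}^n\ \mathrm{primitive}}W_{\min_i(r_i/m_i)}\otimes\T^{\otimes(n-1)}.
\]
\item The objects $\M(Y)\otimes\M(\bcube^r)$, with $Y\in\Sm_S$ and $r\ge1$, generate $\mSH(S)$ under colimits and shifts.
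\end{enumerate}
\end{theorem}

Since no stabilization along the Tate circle is used, the formulas in (1) and (2) also hold with any coefficients and in the $\PP^1$-stable category.

\subsection{Reciprocity sheaves}

A reciprocity sheaf $F$ over a perfect field has a canonical filtration $\exc F$ indexed by $\Q$-divisors \cite[\S9]{KMS}. For these filtrations the naive statement does hold.

\begin{theorem}\label{thm:C}
Let $F$ be a reciprocity sheaf over a perfect field $k$. For every $(X,D)\in\mSm_k$ we have
\[
\mathrm R\Gamma((X,D),\exc F)\xrightarrow{\ \sim\ }\mathrm R\Gamma((X,\lceil D\rceil),\exc F).
\]
\end{theorem}

The proof shows that $\exc F(X,rZ)=\{a\mid\sw(a)<r\}$ on a chart. By the computations of \cite[\S\S9.6--9.7]{KMS}, $\sw$ is therefore the Brylinski--Kato Swan conductor for characters of the fundamental group, and the irregularity for connections of rank one.

\subsection{Relation with earlier work}

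Koizumi--Miyazaki \cite{KM} proved a motivic Hasse--Arf theorem for the zeroth Suslin homology of curves. R\"ulling--Saito \cite{RS21,RS3} constructed conductors for reciprocity sheaves using integral divisors. They described these by an Abbes--Saito condition in the presence of a projective normal crossing compactification, and the idea of applying this condition to a general abelian sheaf is theirs. Both works use transfers. A computation related to Theorem \ref{thm:B}(2), that of $\G_a\otimes\G_a$ among reciprocity sheaves, is in \cite{RSY}.

Theorem \ref{thm:B}(1) has the shape of Davis's formula for $K_*(R[\Z^n])$ \cite{Davis}, which rests on Quinn's proof of the Farrell--Jones conjecture for $\Z^n$ \cite{Quinn}. Proposition \ref{prop:thin} was suggested by the control theorems of that subject. Our proof of the decomposition uses fans in place of transfers and induction theory.

We point out two limits of Theorem \ref{thm:A}. The divisor is smooth over $S$, so valuations of mixed characteristic are not covered. Also, for general $E$ we do not claim that the filtration by $\sw$ is itself representable.

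\subsection*{Notation and conventions}

The base $S$ is qcqs, and products are taken over $S$. We write $\mSm_S$ for the category of pairs $(X,D)$ as above, where a morphism $f\colon(X,D)\to(X',D')$ satisfies $D\ge f^*D'$. A \emph{coordinate} on $X$ is an \'etale map to an affine space. A \emph{neighborhood} of a closed subscheme $Z\subset X$ is an \'etale map $X'\to X$ that is an isomorphism over $Z$. We use the following facts from \cite[\S\S2--3]{KMS}.
\begin{itemize}
\item The functor $\M\colon\mSm_S\to\mSH(S)$ is symmetric monoidal and satisfies Nisnevich descent. It inverts $\bcube=\bcube^1\to S$. It also inverts $(\mathrm{Bl}_ZX,\pi^*D)\to(X,D)$ when $Z\subset|D|$ is smooth and has normal crossings with $|D|$.
\item (Tame Hasse--Arf theorem) If $Z$ is a smooth divisor transversal to $|D|$ and $0<\varepsilon\le1$, then $\M(X,D+Z)\simeq\M(X,D+\varepsilon Z)$.
\item If $Z\subset X$ is cut out by $k$ members of a coordinate, then $Z$ has a common neighborhood in $X$ and $Z\times\A^k$, compatible with the coordinates.
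\end{itemize}
By descent, if a cube of pairs over $X$ has vanishing total cofiber over the \'etale $(X-Z)$-schemes, then its total cofiber is unchanged on passing to a neighborhood of $Z$. We refer to this as \emph{excision}. We write $E(C)$ for the mapping spectrum from $C$ to $E$, and $E^q=\pi_{-q}E$.

Cones and polyhedra are rational, closed and convex. Fans are finite, and the \emph{generators} of a cone of a fan are the primitive vectors on its rays. Given finitely many cones, there is a complete smooth fan, with cones of arbitrarily small angular diameter, in which each of them is a union of cones.

\part{Motives of toric modulus pairs}

\section{The motive of a polyhedron}

In this section we fix a lattice $\Gamma\cong\Z^n$, and let $T$ be the split $S$-torus with character lattice $\Gamma$.

\subsection{Weighted fans}

\begin{definition}
A \emph{weighted fan} $(\Sigma,\phi)$ is a smooth fan $\Sigma$ in $\Gamma^\vee_\R$ with a function $\phi\colon|\Sigma|\to\R_{\ge0}$ that is rational and linear on each cone. We put
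\[
\M(\Sigma,\phi)=\M\bigl(X_\Sigma,\textstyle\sum_v\phi(v)D_v\bigr),\qquad K(\Sigma,\phi)=\{v\in|\Sigma|\mid\phi(v)\le1\}.
\]
We write $(\Sigma',\phi')\le(\Sigma,\phi)$ if each cone of $\Sigma'$ lies in a cone of $\Sigma$ and $\phi'\ge\phi$. Then $\M$ is a functor on this poset.
\end{definition}

\begin{lemma}[De Concini--Procesi \cite{DP}]\label{lem:DP}
Let $\Sigma$ be a smooth fan and $m\in\Gamma$. Call a two-dimensional cone \emph{bad} if its generators satisfy $\langle m,v_1\rangle>0>\langle m,v_2\rangle$. After finitely many star subdivisions of bad cones, $m$ does not change sign on any cone.
\end{lemma}

\begin{proof}
Subdivide a bad cone for which $\langle m,v_1-v_2\rangle$ is maximal. Every new bad cone has the generator $v_1+v_2$, and has a smaller value of this positive integer. So the process stops.
\end{proof}

\begin{lemma}\label{lem:subdiv}
Suppose that $\phi$ vanishes on at most one ray of $\Sigma$. For any smooth subdivision $\Sigma'$ of $\Sigma$, the map $\M(\Sigma',\phi)\to\M(\Sigma,\phi)$ is an equivalence.
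\end{lemma}

\begin{proof}
A star subdivision of a two-dimensional cone blows up a stratum inside the support of the modulus, so it induces an equivalence. Apply Lemma \ref{lem:DP} to the linear forms defining the cones of $\Sigma'$. This gives a subdivision $\Sigma''$ of $\Sigma'$ with $\M(\Sigma'',\phi)\simeq\M(\Sigma,\phi)$. In the same way, $\Sigma''$ has a subdivision $\Sigma'''$ with $\M(\Sigma''',\phi)\simeq\M(\Sigma',\phi)$. We conclude by the two-out-of-six property.
\end{proof}

A \emph{star} is a compact set of the form $K(\Sigma,\phi)$, for example a polytope containing $0$. For a star $K$, put
\[
\M(K)=\lim_{K\subset K(\Sigma,\phi)}\M(\Sigma,\phi).
\]
This is covariant in $K$. By taking common refinements, we see that the weighted fans with $K(\Sigma,\phi)=K$ form a cofiltered initial subposet. So Lemma \ref{lem:subdiv} gives $\M(K)\simeq\M(\Sigma,\phi)$ for each of them.

\begin{definition}
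For a polyhedron $P\subset\Gamma_\R$ containing $0$, possibly unbounded, put
\[
P^*=\{v\mid h_P(v)\le1\},\qquad \M[P]=\colim_{K\subset P^*}\M(K),
\]
where $K$ runs over stars. The colimit is filtered, and $\M[P]$ is contravariant in $P$.
\end{definition}

If $P$ is a polytope with $0$ in its interior, then $\M[P]=\M(\mathcal X_P)$. If $P$ is a cone, then $P^*$ is the dual cone. In this case the tame Hasse--Arf theorem identifies $\M[P]$ with the motive of $X_\Sigma$ with its reduced toric boundary, for any smooth fan with support $P^*$. In particular $\M[0]=\T^{\otimes n}$ and $\M[\Gamma_\R]=\M(T)$.

\subsection{Cutting along a fan}

\begin{proposition}\label{prop:cut}
Let $\Delta$ be a fan in $\Gamma_\R$ whose support contains $P$. Then $\M[P]\simeq\lim_{\tau\in\Delta^{\mathrm{op}}}\M[P\cap\tau]$.
\end{proposition}

\begin{proof}
Finite limits commute with filtered colimits. So we may intersect $P^*$ and all the $(P\cap\tau)^*$ with a fixed large cube. Let $\mathcal K$ be the resulting finite poset of polytopes. For a point $v$ of the cube and an object $Q$, let $\delta_{v,Q}$ be the functor on $\mathcal K$ that is constant with value $Q$ on those $K$ containing $v$, and zero elsewhere.

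We claim that $\M|_{\mathcal K}$ is a finite extension of such functors. Choose a complete smooth fan $\Sigma$ in $\Gamma^\vee_\R$ with the following property. For $\sigma\in\Sigma$, each $K\cap\sigma$ is cut out from a face of $\sigma$ by one linear inequality, and those $K\cap\sigma$ that meet the relative interior $\sigma^\circ$ form a chain $K_1\subsetneq\dots\subsetneq K_s$. Adding the cones of $\Sigma$ one at a time, in order of dimension, filters $\M(K)$ functorially. The first term is the constant functor $\delta_{0,\M(T)}$. By Zariski descent, the other graded pieces are
\[
K\mapsto\cofib\bigl(\M(K\cap\partial\sigma)\to\M(K\cap\sigma)\bigr).
\]
This functor vanishes if $K$ misses $\sigma^\circ$, and on the chain it is a sequence $Q_1\to\dots\to Q_s$. Put $Q_0=0$ and $K_0=\varnothing$, and choose $v_i\in\sigma^\circ\cap(K_i-K_{i-1})$. The functor is then an extension of the $\delta_{v_i,Q_i/Q_{i-1}}$. This proves the claim.

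It remains to prove the assertion for $\delta_{v,Q}$. Let $\Omega=\{m\in P\mid\langle m,v\rangle<-1\}$, and let $\Delta_v$ be the poset of cones meeting $\Omega$. If $\Omega$ is empty, the whole diagram is constant and $\Delta$ has a least element, so we are done. Otherwise the value at $P$ is $0$, and the limit is $\fib(Q\to Q^{|\Delta_v|})$. The nerve theorem for the convex cover $\{\Omega\cap\tau\}$ gives $|\Delta_v|\simeq\Omega$, which is contractible. So the limit is $0$ too.
\end{proof}

\subsection{Thin polyhedra}

\begin{proposition}\label{prop:thin}
Let $\lambda\in\Gamma^\vee$ be primitive, and suppose that $0\le\lambda\le1$ on $P$. Then $\M[P]\to\M[P\cap\lambda^\perp]$ is an equivalence.
\end{proposition}

The proof uses the homotopy by which \cite{KMS} contracts $\bcube^\varepsilon$.

\begin{lemma}\label{lem:contract}
Let $(\Sigma,\phi)$ be a weighted fan having $\lambda$ as a generator, with $|\Sigma|+\R\lambda=|\Sigma|$. Suppose that $\phi$ vanishes exactly on $\R_{\ge0}\lambda$ and that
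\begin{equation}\label{eq:slope}
\phi(v+s\lambda)\le\phi(v)+\max(0,-s)\qquad(v\in|\Sigma|,\ s\in\R).
\end{equation}
Let $\mathcal X$ be the associated pair, and let $\mathcal X_0$ be $D_\lambda$ with the restricted modulus. Then $\M(\mathcal X_0)\to\M(\mathcal X)$ is an equivalence.
\end{lemma}

\begin{proof}
The pair $\mathcal X\otimes\bcube$ is toric, and its weight function is the right side of \eqref{eq:slope}. Put $\mu(v,s)=v+s\lambda$. Apply Lemma \ref{lem:DP} to the forms $m\circ\mu$, where $m$ runs over forms defining the cones of $\Sigma$. The only generators of weight zero are $(\lambda,0)$ and $(0,1)$. They have the same image under $\mu$, so the cone they span is never bad. Hence all the blow-ups have centers in the support of the modulus.

We obtain a pair $\widetilde{\mathcal X}$ whose projection to $\mathcal X$ is a motivic equivalence. By \eqref{eq:slope}, we also obtain a morphism $\mu\colon\widetilde{\mathcal X}\to\mathcal X$. The map $v\mapsto(v,0)$ defines a morphism from a subdivision of $\mathcal X$ to $\widetilde{\mathcal X}$. Its composites with the projection and with $\mu$ are both the subdivision map. So $\mu$ is a motivic equivalence by Lemma \ref{lem:subdiv}.

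Let $\mathcal X'\subset\widetilde{\mathcal X}$ be the divisor of $(0,1)$ with the restricted modulus. The projection exhibits it as a subdivision of $\mathcal X$. Hence its inclusion is a motivic equivalence, and so is $\mu|_{\mathcal X'}$. The latter factors through $\mathcal X_0$. Let $\mathcal X'_0\subset\mathcal X'$ be the divisor of $\lambda$, and consider
\[
\mathcal X'_0\to\mathcal X'\xrightarrow{\ \mu\ }\mathcal X_0\to\mathcal X.
\]
The composite $\mathcal X'_0\to\mathcal X_0$ is a subdivision of weighted fans for the lattice $\Gamma^\vee/\Z\lambda$, with positive weights. It is therefore a motivic equivalence, and two-out-of-six finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
Put $P_1=P$ and $P_2=P\cap\lambda^\perp$. Write $P=\mathrm{conv}(p_0,\dots,p_s)+C$, with $p_0=0$ and $C$ a cone. Then $C\subset\lambda^\perp$, and $P_2$ is obtained by omitting the $p_j$ with $\langle p_j,\lambda\rangle>0$. So $h_{P_1}$ and $h_{P_2}$ are finite exactly on $C^*$, and they agree near $\lambda$. Both satisfy \eqref{eq:slope}.

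Extend $\lambda$ to a basis and write $v=v_1\lambda+v'$. Using the sup norm, put
\[
\psi(v)=\max(\|v'\|,-v_1),\qquad \psi^+(v)=\max(\psi(v),\delta v_1).
\]
Choose $\delta\in\Q_{>0}$ so small that $h_{P_1}=h_{P_2}$ wherever $\delta v_1\ge\psi$. For rational $0<\varepsilon\le1$, define functions on $C^*$ by
\[
\phi_i=\max(h_{P_i},\varepsilon\psi),\qquad\phi_i^+=\max(h_{P_i},\varepsilon\psi^+).
\]
Take a smooth fan $\Sigma$ with support $C^*$ on which all the functions above are linear. Consider the square
\[
\begin{CD}
\M(\Sigma,\phi_1^+)@>>>\M(\Sigma,\phi_2^+)\\
@VVV@VVV\\
\M(\Sigma,\phi_1)@>>>\M(\Sigma,\phi_2).
\end{CD}
\]
On each cone we have $\psi=\psi^+$ or $h_{P_1}=h_{P_2}$. So the square is coCartesian by Zariski descent. Lemma \ref{lem:contract} applies to $\phi_1$ and $\phi_2$ with the same $\mathcal X_0$. Hence the bottom arrow is an equivalence, and so is the top one. Since $K(\Sigma,\phi_i^+)=P_i^*\cap\{\psi^+\le1/\varepsilon\}$, we conclude by letting $\varepsilon\to0$.
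\end{proof}

\section{The toric decomposition}

In this section we prove Theorem \ref{thm:B}. The idea is to cut $P$ into pieces that are thin in all but one direction.

\begin{lemma}\label{lem:long}
Let $\Delta$ be a smooth fan whose support contains $P$, and call some of its generators \emph{long}. Suppose that for each $\tau\in\Delta$ and each long generator $m$ of $\tau$, the coefficient of $m$ is at most $1$ on $P\cap\tau$. Let $\Delta'$ be the subfan of cones without long generators. Then $\M[P]\simeq\lim_{\tau\in\Delta'^{\mathrm{op}}}\M[P\cap\tau]$.
\end{lemma}

\begin{proof}
Let $\tau'$ be the largest face of $\tau$ in $\Delta'$. Applying Proposition \ref{prop:thin} once for each long generator gives $\M[P\cap\tau]\simeq\M[P\cap\tau']$. The map $\tau\mapsto\tau'$ is a right adjoint, hence cofinal. Now use Proposition \ref{prop:cut}.
\end{proof}

Put $W_\infty=\fib(\M(\A^1)\to\M(S))$, and use the zero section to split $W_r$ and $W_\infty$ off. Adding the modulus $[0]$ and changing the modulus at $\infty$ affect disjoint closed subsets of $\PP^1$. So Zariski descent gives
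\begin{equation}\label{eq:rank1}
\M(\PP^1,[0]+r[\infty])\simeq\T\oplus W_r,\qquad \M(\A^1,[0])\simeq\T\oplus W_\infty.
\end{equation}
The projections to $W_r$ and $W_\infty$ are induced by forgetting $[0]$.

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Let $|\cdot|$ be the $\ell^1$-norm, and choose $R$ with $|m|\le R$ on $P$. Call a primitive vector long if $|m|\ge R$, and short otherwise. There are finitely many short vectors. Choose a complete smooth fan $\Delta$ refining the orthants, such that each short vector is a generator and no cone contains two of them. The norm is linear on each cone, so Lemma \ref{lem:long} applies. The subfan $\Delta'$ consists of $0$ and the short rays. Thus
\begin{equation}\label{eq:rays}
\fib(\M[P]\to\M[0])\xrightarrow{\ \sim\ }\prod_{m\ \mathrm{primitive}}\fib\bigl(\M[[0,r_m]m]\to\M[0]\bigr).
\end{equation}
Here the factors with $r_m\le1$ vanish by Proposition \ref{prop:thin}. The map is natural in $P$.

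To compute a factor, choose a basis beginning with $m$, and apply \eqref{eq:rays} to the box $[-1,r]\times[-1,1]^{n-1}$. Only the factor of $m$ can be nonzero, so
\[
\M[[0,r]m]\simeq\M(\PP^1,[0]+r[\infty])\otimes\T^{\otimes(n-1)},
\]
naturally in $r$. By \eqref{eq:rank1}, the map from this object to $\M[0]$ has a section and has fiber $W_r\otimes\T^{\otimes(n-1)}$. Since $\M[P]$ is the fiber product of these objects over $\M[0]$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
For $I\subset\{1,\dots,n\}$, let $P_I=\prod_{i\in I}[-1,r_i]\times\prod_{i\notin I}[-1,1]$. By \eqref{eq:rank1}, the cube $I\mapsto\M[P_I]$ has total fiber $\bigotimes_iW_{r_i}$. We compute it again using \eqref{eq:rays}. If some $m_i<0$, the factor of $m$ is zero. If some $m_i=0$, the factor is constant in the $i$-th direction and contributes nothing. If all $m_i>0$, it vanishes except at $I=\{1,\dots,n\}$, where $r_m=\min_i(r_i/m_i)$.
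\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(3)]
By Zariski descent and the tame Hasse--Arf theorem, it suffices to treat $(X,\sum r_iD_i)$, where $r_i\ge1$ and the $D_i$ are cut out by members of a coordinate. Consider the cube of motives in which each multiplicity is either $r_i$ or $1$. Its initial vertex is a finite extension of the total fibers of the faces containing its final vertex. By excision along $D_I=\bigcap_{i\in I}D_i$, these total fibers are
\begin{equation}\label{eq:strata}
\M\bigl(D_I,\textstyle\sum_{j\notin I}D_j|_{D_I}\bigr)\otimes\bigotimes_{i\in I}W_{r_i}.
\end{equation}
The same argument works with multiplicities $1$ and $0$, and with $\fib(\M(\bcube)\to\M(\PP^1))$ in place of $W_{r_i}$. It shows that motives with reduced modulus, including $\T$, lie in the stable subcategory generated by smooth schemes. Now apply (2) to \eqref{eq:strata}.
\end{proof}

\begin{corollary}\label{cor:round}
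Let $E\in\mSH(S)$. Suppose that $E(Y\otimes\bcube^r)\to E(Y\otimes\bcube^{\lceil r\rceil})$ is an equivalence for all $Y\in\Sm_S$ and $r>0$. Then so is $E(X,D)\to E(X,\lceil D\rceil)$ for all $(X,D)\in\mSm_S$.
\end{corollary}

\begin{proof}
The extension with pieces \eqref{eq:strata} is natural in the multiplicities, and so is the K\"unneth formula. It remains to note that $\lceil\min_i(r_i/m_i)\rceil$ depends only on the $\lceil r_i\rceil$.
\end{proof}

\part{Ramification of cohomology classes}

\section{Conductors on tori}

From now on we fix $E\in\mSH(S)$ and $q\in\Z$. In this section we expand a class on a torus along the cones of a fan, and show that its conductor restricts the cones that occur.

\subsection{Bounded classes}

For a chart $(X,Z)$, put
\[
\wE^q(X,Z)=\pi_{-q}\cofib\bigl(E(X,Z)\to E(X-Z)\bigr).
\]
We call the image of $a\in E^q(X-Z)$ in this group its \emph{wild part}. It vanishes exactly when $a$ is tame. A \emph{morphism of index $e\ge1$} between charts is a map $f\colon(Y,B)\to(X,Z)$ with $f^*Z=eB$. It acts on $\wE^q$ because $E(X,Z)\simeq E(X,\frac1eZ)$. By excision, a neighborhood of $Z$ induces an isomorphism on $\wE^q$.

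\begin{definition}\label{def:bounded}
Let $f,g\colon(Y,B)\to(X,Z)$ have the same index $e$, and let $Z=\dv(z)$. We call them \emph{congruent modulo $\ell B$} if they agree on the subscheme $\ell B$ and the unit $g^*z/f^*z$ restricts to $1$ there. They are \emph{$c$-congruent} if this holds for $\ell=\lceil ce\rceil$.

An element $a\in\wE^q(X,Z)$ is \emph{$c$-bounded} if $f^*a=g^*a$ for all $c$-congruent $f,g$. A class in $E^q(X-Z)$ is $c$-bounded if its wild part is.
\end{definition}

\begin{lemma}\label{lem:funct}
The pullback of a $c$-bounded class along a morphism of index $e$ is $ce$-bounded. A class is $c$-bounded if its pullback to a neighborhood $X'$ of $Z$ is.
\end{lemma}

\begin{proof}
The first assertion is immediate from the definition. For the second, a congruent pair $f,g$ lifts to a pair of maps $Y\times_{X\times X}(X'\times X')\to X'$. The source is a neighborhood of $B$. The lifts are congruent because $X'\to X$ is an isomorphism over every thickening of $Z$.
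\end{proof}

\subsection{Expansion along a fan}

Fix $Z\in\Sm_S$ admitting a coordinate. Put
\[
E[P]=E(\M(Z)\otimes\M[P]),\qquad H=E^q(Z\times T).
\]
Let $\tau\subset\Gamma_\R$ be a smooth cone with generators $m_1,\dots,m_k$. Extend them to a basis of $\Gamma$, and let $y_1,\dots,y_n$ be the corresponding functions. Then $\M[\tau]=\M(\A^1,[0])^{\otimes k}\otimes\T^{\otimes(n-k)}$. By \eqref{eq:rank1}, the group $E^q[\tau]$ has the direct summand
\[
H\langle\tau\rangle=E^q\bigl(\M(Z)\otimes W_\infty^{\otimes k}\otimes\T^{\otimes(n-k)}\bigr).
\]
It consists of the classes on $(Z\times\A^k)\otimes(\PP^1,[0]+[\infty])^{\otimes(n-k)}$ that vanish on $y_i=0$ for each $i\le k$.

\begin{proposition}\label{prop:expand}
\begin{enumerate}
\item For each cone $C$, the map $E^q[C]\to H$ is injective. We write $H[C]$ for its image.
\item Let $\Delta$ be a complete smooth fan, with any choice of a basis as above for each of its cones. If $C$ is a union of cones of $\Delta$, then $H[C]=\bigoplus_{\tau\subset C}H\langle\tau\rangle$.
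\item For cones $C,C_1,\dots,C_s$, we have $H[C]\cap\sum_iH[C_i]=\sum_iH[C\cap C_i]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a subfan $\Delta'\subset\Delta$, put $E[\Delta']=\colim_{\tau\in\Delta'}E[\tau]$. By \eqref{eq:rank1}, the spectrum $E[\tau]$ is the direct sum of $E[\partial\tau]$ and the spectrum defining $H\langle\tau\rangle$. Attaching cones one at a time gives $E^q[\Delta']=\bigoplus_{\tau\in\Delta'}H\langle\tau\rangle$. If $|\Delta'|=C$, then $E[\Delta']\simeq E[C]$ by Proposition \ref{prop:cut}. This applies in particular to $C=\Gamma_\R$. All three assertions follow on choosing $\Delta$ adapted to the cones involved.
\end{proof}

For $\alpha\in H$, we write $\alpha=\sum_{\tau\in\Delta}\alpha_\tau$ for the resulting expansion. For a primitive $v\in\Gamma^\vee$, let $X_v=T\cup D_v$ be the toric scheme of the ray through $v$. Since (1) holds in every degree, we have
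\[
\wE^q(Z\times X_v,Z\times D_v)=H/H[v\ge0].
\]

\begin{proposition}\label{prop:key}
Let $\alpha\in H$ be $c$-bounded along $Z\times D_v$. Let $\Delta$ be a complete smooth fan on whose cones $v$ does not change sign. Then $\alpha_\tau=0$ whenever $\tau$ has a generator $m$ with $\langle m,v\rangle<-c$.
\end{proposition}

Let $\widetilde\Gamma=\Gamma\oplus\Z m_u$, where $m_u$ corresponds to a new variable $u$. Define $\widetilde H$ for the torus $T\times\G_m$. Let $e$ be the denominator of $c$, and put $\tilde v=(ev,ec)$. A class defined on the locus $1+u\ne0$ in $Z\times T\times\G_m$ has a wild part in $\widetilde H/\widetilde H[\tilde v\ge0]$, because $u$ vanishes on $D_{\tilde v}$. For $\lambda\in\Gamma^\vee$, define a map from this locus to $Z\times T$ by $\theta_\lambda(x,u)=\lambda(1+u)\cdot x$.

\begin{lemma}\label{lem:translate}
If $b\in H[C]$, then the wild part of $\theta_\lambda^*b$ is represented in $\widetilde H[C\times\R]$.
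\end{lemma}

\begin{proof}
Choose a smooth fan with support $(C^*\times0)+\R_{\ge0}\tilde v$ that has $\tilde v$ as a generator. Let $\mathcal Y$ be the product of $Z$ with its toric scheme, with the reduced toric boundary as modulus. The function $u$ is regular on $\mathcal Y$. So $\mathcal Y$ is covered by $\mathcal Y_1=\{u\ne0\}$ and $\mathcal Y_2=\{1+u\ne0\}$, and $E^q(\mathcal Y_1)=\widetilde H[C\times\R]$.

The torus acts on its toric pairs, so $\theta_\lambda^*b$ comes from $\mathcal Y_1\cap\mathcal Y_2$. The map $E^{q+1}(\mathcal Y)\to E^{q+1}(\mathcal Y_1)$ is injective by Proposition \ref{prop:expand}(1). By Mayer--Vietoris, $\theta_\lambda^*b$ is a sum of classes from $\mathcal Y_1$ and $\mathcal Y_2$. The second of these is tame along $D_{\tilde v}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose not, and let $\tau$ be a maximal counterexample. Then $\alpha_{\tau'}=0$ for all $\tau'\supsetneq\tau$. Number the generators $m_1,\dots,m_k$ of $\tau$ so that $\langle m_1,v\rangle<-c$. Note that $v\le0$ on $\tau$. Let $\lambda$ be dual to $m_1$ in the basis chosen for $\tau$.

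Put $m_0=m_1+m_u$ and $y_0=uy_1$, and let $\tilde\tau$ be the cone spanned by $m_0,\dots,m_k$. We use the basis $m_0,\dots,m_n$ for all faces of $\tilde\tau$. The class
\[
\beta=\theta_\lambda^*\alpha_\tau-\theta_0^*\alpha_\tau=\alpha_\tau(y_0+y_1,y_2,\dots,y_n)-\alpha_\tau(y_1,y_2,\dots,y_n)
\]
is defined on $(Z\times\A^{k+1})\otimes(\PP^1,[0]+[\infty])^{\otimes(n-k)}$. So it gives an element of $\widetilde H[\tilde\tau]$. Its component at the face $\tau_0$ spanned by $m_0,m_2,\dots,m_k$ is found by setting $y_1=0$. This component is $\alpha_\tau(y_0,y_2,\dots,y_n)$, which is nonzero.

On the locus $1+u\ne0$ in $Z\times X_{\tilde v}$, the maps $\theta_0$ and $\theta_\lambda$ extend to morphisms to $Z\times X_v$ of index $e$. They are congruent modulo $\dv(u)=ecD_{\tilde v}$. Hence $\theta_\lambda^*\alpha-\theta_0^*\alpha$ is tame. By Lemma \ref{lem:translate},
\[
\beta\in\widetilde H[\tilde v\ge0]+\sum_{\tau'\not\supset\tau}\widetilde H[\tau'\times\R].
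\]
By Proposition \ref{prop:expand}(3), we may intersect each cone on the right with $\tilde\tau$. The form $\tilde v$ is nonpositive on $\tilde\tau$, and $\langle m_0,\tilde v\rangle=e(\langle m_1,v\rangle+c)<0$. So $\tilde\tau\cap\{\tilde v\ge0\}$ is a face omitting $m_0$. The cone $\tilde\tau\cap(\tau'\times\R)$ is the inverse image of a proper face of $\tau$. So it is a face omitting $m_0$ or some $m_i$ with $2\le i\le k$. None of these faces contains $\tau_0$. Therefore $\beta_{\tau_0}=0$, a contradiction.
\end{proof}

\section{The Hasse--Arf theorem}

In this section we prove Theorem \ref{thm:A}. Parts (2), (3) and (4) all follow from one vanishing theorem for finite differences.

\subsection{Finite differences}

Let $Z\in\Sm_S$ admit a coordinate, and let $d,\ell\ge1$ be integers. Let $V$ be a neighborhood of $Z\times\{0\}$ in $Z\times\A^{1+d}$, with variables $z,w_1,\dots,w_d$. Let $\beta\in E^q(V-\dv z)$. For $I\subset\{1,\dots,d\}$, substitute $w_k=z^\ell$ for $k\in I$ and $w_k=0$ for $k\notin I$. By excision, this gives an element $\beta_I\in\wE^q(Z\times\A^1,\dv z)$.

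\begin{theorem}\label{thm:diff}
Put $r=\ell d+1$, and suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\beta$ is $c$-bounded for some $c<r$.
\item[(b)] $\beta$ comes from $E^q(V,r\dv z)$.
\end{enumerate}
Then $\sum_I(-1)^{|I|}\beta_I=0$.
\end{theorem}

Let $\Gamma$ be the lattice of monomials $z^{-j}w^i$, with $j\in\Z$ and $i\in\Z^d$. Put $|i|=\sum_ki_k$ and
\[
C_\infty=\{i_1,\dots,i_d\ge0\},\qquad C_\varepsilon=C_\infty\cap\{j\le\varepsilon|i|\},\qquad P_r=C_\infty\cap\{j\le r\}.
\]
The cone $C_0^*$ is the orthant defining $\A^{1+d}$. For $P\supset C_0$, define $E_V[P]$ in the same way as $E[P]$, using the toric pairs over $Z\times\A^{1+d}$ pulled back to $V$. Lemma \ref{lem:subdiv} still holds for these pairs, since blow-ups commute with \'etale base change.

\begin{lemma}\label{lem:exc}
Let $P$ be $P_r$ or $C_\infty$, and let $\varepsilon\in\Q_{>0}$. The following square is Cartesian:
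\[
\begin{CD}
E[P\cap C_\varepsilon]@>>>E[P]\\
@VVV@VVV\\
E_V[P\cap C_\varepsilon]@>>>E_V[P].
\end{CD}
\]
\end{lemma}

\begin{proof}
The functions $h_P$ and $h_{P\cap C_\varepsilon}$ agree on the boundary of $C_0^*$. Indeed, both vanish where $v(z)=0$. Where $v(w_k)=0$, increasing $i_k$ moves any point of $P$ into $C_\varepsilon$ without changing its pairing with $v$.

Intersect $P^*\subset(P\cap C_\varepsilon)^*$ with a large cube, and present these two stars by weighted fans, the first on a subfan of the second. The resulting morphism of pairs is an isomorphism over $\A^{1+d}-\{0\}$. Apply excision and pass to the limit over cubes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Let $\Pi$ be the finite set of primitive vectors of $C_\infty$ with $\ell|i|<j\le\ell d$. We claim that in $E_V^q[C_\infty]$ we can write
\begin{equation}\label{eq:claim}
\beta=\alpha+\beta',\qquad \alpha\in\sum_{m\in\Pi}H[\R_{\ge0}m],\qquad\beta'\text{ coming from }E_V^q[C_\ell].
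\end{equation}
We use a complete smooth fan $\Delta$ in which $C_\ell$, $C_\infty$, the rays through $\Pi$, and the half-spaces that occur below are unions of cones. We take it so fine that a cone containing an element of $\Pi$ has no other generator in $C_\ell\cup\Pi$.

\emph{Case} (a). Choose an integer $N\ge1$ with $c+d/N<r$. Let $v(z)=N$ and $v(w_k)=1$ for all $k$. By Lemma \ref{lem:exc} and Proposition \ref{prop:expand}(1), $\beta$ is the sum of some $\alpha\in H[C_\infty]$ and a class from $E_V^q[C_{1/N}]$. The latter is tame along $D_v$, because $v\in C_{1/N}^*$. Since $D_v$ maps to the origin, Lemma \ref{lem:funct} shows that $\alpha$ is $cN$-bounded along $Z\times D_v$.

By Proposition \ref{prop:key}, if $\alpha_\tau\ne0$, then each generator of $\tau$ satisfies
\[
j\le c+|i|/N.
\]
We now use that $j$ is an integer. If $|i|\le d$, we get $j\le\ell d$. If $|i|>d$, we get $j\le\ell d+(|i|-d)\le\ell|i|$. So all generators of $\tau$ lie in $C_\ell\cup\Pi$. By the choice of $\Delta$, either $\tau\subset C_\ell$ or $\tau$ is a ray through $\Pi$. This proves \eqref{eq:claim}.

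\emph{Case} (b). Here $\beta$ comes from $E_V^q[P_r]$. Call a generator long if $j\ge r$. Since $j$ does not change sign on any cone, Lemma \ref{lem:long} applies to $P_r$ and to $P_r\cap C_\ell$, with the subfans supported on $C_\infty$ and $C_\ell$. The generators in $C_\infty$ that are not long lie in $C_\ell\cup\Pi$. So $E[P_r]$ is obtained from $E[P_r\cap C_\ell]$ by pushouts along the maps $E[0]\to E[P_r\cap\R_{\ge0}m]$ for $m\in\Pi$. These maps are split injective by \eqref{eq:rank1}. Thus $E[P_r\cap C_\ell]\to E[P_r]$ is injective on homotopy groups, and the cokernel is generated by classes from the rays through $\Pi$. Lemma \ref{lem:exc} now gives \eqref{eq:claim}.

\emph{Conclusion.} Put $s_k=w_k/z^\ell$. The cone $C_\ell$ is spanned by the basis $z,s_1,\dots,s_d$ of $\Gamma$. On the affine space over $Z$ with these variables, $V$ pulls back to a neighborhood of $\dv z$. The wild part of $\beta$ along this divisor is represented by a class
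\[
b=\sum_{J\subset\{1,\dots,d\}}b^J,\qquad b^J\in E^q\bigl(\M(Z)\otimes W_\infty\otimes W_\infty^{\otimes J}\bigr),
\]
where $b^J$ depends only on the variables $1/z$ and $s_k$ for $k\in J$. This follows from Proposition \ref{prop:expand} in rank one, applied over $Z\times\A^d$.

Both $\beta-b$ and $\beta-\alpha$ come from $E_V^q[C_\ell]$. So $b-\alpha\in H[C_\ell]$ by Lemma \ref{lem:exc}. Each element of $\Pi$ has $|i|<d$, hence $i_k=0$ for some $k$. Therefore
\[
b\in H[C_\ell]+\sum_kH[C_\infty\cap\{i_k=0\}].
\]
Expand along the fan of orthants for the basis $z,s_1,\dots,s_d$. The component of $b$ at the orthant spanned by $1/z,s_1,\dots,s_d$ is $b^{\{1,\dots,d\}}$, and the last formula shows that it is zero. Finally, $\beta_I$ is the wild part of $b$ evaluated at the indicator vector $s$ of $I$. Every remaining $b^J$ is independent of some $s_k$, so its alternating sum vanishes.
\end{proof}

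\subsection{Congruence groups}

Let $(X,Z)$ be a chart with coordinate $\kappa=(z,x_2,\dots,x_\nu)$, and let $a\in E^q(X-Z)$. The group $G=\G_m\times\G_a^{\nu-1}$ acts on $\A^\nu$ by scaling the first variable and translating the others. Fix $f\colon(Y,B)\to(X,Z)$ of index $e$, and put
\[
G_\ell=\ker\bigl(G(Y)\to G(\ell B)\bigr).
\]
Let $\gamma\in G_1$. Since $\kappa$ is \'etale, $\gamma\cdot\kappa f$ lifts on a neighborhood of $B$ to a morphism $\gamma f$ to $X$ that agrees with $f$ on $B$. The lift is unique near $B$ and has index $e$. Define
\[
\Phi_f(\gamma)=(\gamma f)^*a\in\wE^q(Y,B).
\]
If $\gamma^{-1}\gamma'\in G_\ell$, then $\gamma f$ and $\gamma'f$ are congruent modulo $\ell B$. Conversely, any $g$ congruent to $f$ modulo $\ell B$ equals $\gamma f$ for $\gamma=(g^*z/f^*z,\ g^*x_i-f^*x_i)\in G_\ell$.

\begin{proposition}\label{prop:poly}
Suppose that $a$ is $c$-bounded with $ce<\ell d+1$, or that $a$ comes from $E^q(X,rZ)$ with $re\le\ell d+1$. Then for all $\gamma_1,\dots,\gamma_d\in G_\ell$ we have
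\[
\sum_I(-1)^{|I|}\Phi_f\Bigl(\prod_{k\in I}\gamma_k\Bigr)=0.
\]
\end{proposition}

\begin{proof}
Let $B=\dv(t)$, with $t$ part of a coordinate. Write $\gamma_k=\gamma_k(t^\ell)$, where
\[
\gamma_k(w)=(1+w\xi_{k1},\,w\xi_{k2},\dots,w\xi_{k\nu}),\qquad\xi_{ki}\in\mathcal O(Y).
\]
The map $\prod_k\gamma_k(w_k)\cdot\kappa f$ lifts to a morphism $h\colon V\to X$ of index $e$ on a neighborhood $V$ of $B\times\{0\}$ in $Y\times\A^d$, agreeing with $f$ on $B\times\{0\}$. After refinement, $V$ is also a neighborhood of $B\times\{0\}$ in $B\times\A^{1+d}$, with variables $t,w_1,\dots,w_d$. Apply Theorem \ref{thm:diff} to $h^*a$, using Lemma \ref{lem:funct} in the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) A tame class is $c$-bounded for all $c$. We show conversely that $a$ is tame as soon as it is $c$-bounded for some $c<1$. By excision and Lemma \ref{lem:funct}, the wild part of $a$ is that of a $c$-bounded class $\alpha\in E^q(Z\times\G_m)$. Apply Proposition \ref{prop:key} with $\Gamma=\Z$ and $v=1$. The component of $\alpha$ on the negative ray vanishes, so $\alpha$ is tame.

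(2) and (3) Let $n\ge1$ be an integer. Suppose that $a$ is $c$-bounded with $c<n+1$, or that it comes from $E^q(X,(n+1)Z)$. In view of the proof of (1), it suffices to show that $a$ is $n$-bounded.

Let $Y_0\subset X\times\A^\nu$ be the locus where $1+z^ns_1$ is invertible, with boundary $\dv z$ and projection $f_0\colon Y_0\to X$. Put $\gamma_0=(1+z^ns_1,z^ns_2,\dots,z^ns_\nu)$. Proposition \ref{prop:poly}, with $e=d=1$ and $\ell=n$, gives $\Phi_{f_0}(\gamma_0)=\Phi_{f_0}(1)$. Now let $f$ have any index $e$, and let $\gamma\in G_{ne}$. The pair $(f,\gamma)$ is the pullback of $(f_0,\gamma_0)$ along a morphism $Y\to Y_0$ of index $e$. Hence $\Phi_f(\gamma)=\Phi_f(1)$, as required.

(4) Suppose that $a$ is $c$-bounded. We show that $pa$ is $c/p$-bounded. Let $f$ have index $e$, put $\ell=\lceil ce/p\rceil$, and let $\gamma\in G_\ell$. Define $\psi(k)=\Phi_f(\gamma^k)$ for $k\ge0$, and let $\nabla$ be the forward difference operator.

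Proposition \ref{prop:poly} gives $\nabla^d\psi(0)=0$ for all $d\ge p$. By Newton's formula, $\nabla^p\psi=0$. Since $p=0$ on $Y$, we have $\gamma^p\in G_{p\ell}$. As $a$ is $c$-bounded, it follows that $\psi$ has period $p$. Therefore
\[
0=\bigl((1+\nabla)^p-1-\nabla^p\bigr)\psi=(1+\nabla Q(\nabla))\,p\nabla\psi
\]
for some integral polynomial $Q$. The factor $1+\nabla Q(\nabla)$ is invertible modulo $\nabla^p$. Hence $p\nabla\psi=0$, and so $p\Phi_f(\gamma)=p\Phi_f(1)$.
\end{proof}

\section{Application to reciprocity sheaves}

In this section $S$ is the spectrum of a perfect field $k$, and $F$ is a reciprocity sheaf. Write $\tF=\exc F$. We use the following facts from \cite[\S\S8--9]{KMS}.
\begin{itemize}
\item $\tF(X,D)$ is a subgroup of $F(X-|D|)$, and $\tF$ is a Nisnevich sheaf that is functorial for finite modulus correspondences. Its cohomology is represented by an object $E=F^{\mathrm{mod}}$.
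\item Every $a\in F(X-|D|)$ lies in $\tF(X,rD)$ for large $r$.
\item Let $X$ be proper. Suppose that $\gamma^*a\in F(U\times\A^1)$ comes from $F(U)$ for every $U\in\Sm_k$ and every finite modulus correspondence $\gamma\colon U\otimes\bcube\to(X,D)$. Then $a\in\tF(X,rD)$ for all $r>1$.
\end{itemize}
We also use that restriction of $F$ to a dense open subscheme is injective \cite{KSY1,KSY2}. Conductors are taken with respect to $E$, in degree $q=0$.

\begin{proposition}\label{prop:rec}
For a chart $(X,Z)$ and $r\in\Q_{>0}$, we have
\[
\tF(X,rZ)=\{a\in F(X-Z)\mid\sw(a)<r\}.
\]
\end{proposition}

Let $L$ be the fraction field of the henselization of a smooth scheme at a point of codimension one. We call an element of $F(L)$ tame, or $c$-bounded, if it is represented by such a class on a chart. Traces of tame elements are tame, by the functoriality of $\tF$.

\begin{lemma}\label{lem:pure}
Let $(X,D)\in\mSm_k$ with $D$ reduced. If $a\in F(X-D)$ is tame at every generic point of $D$, then $a\in\tF(X,D)$.
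\end{lemma}

\begin{proof}
We may assume that the components $D_i$ are cut out by members of a coordinate. We have $a\in\tF(X,\sum r_iD_i)$ for some $r_i\ge1$, and we lower the $r_i$ to $1$ in turn. Put $D'=\sum_{i\ne1}r_iD_i$. By excision, the obstruction to lowering $r_1$ lies in
\[
E^0(\M(D_1,D'|_{D_1})\otimes W_{r_1})\subset F((D_1-|D'|)\times\A^1).
\]
It vanishes over a dense open subscheme of $D_1$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $z_1,z_2,x_3,\dots,x_\nu$ be a coordinate on $X$. Let $a\in F(X-\dv z_1z_2)$ be $n_i$-bounded at the generic points of $\dv z_i$, for integers $n_1,n_2\ge1$. Let $(Y,B)$ be a chart, and let $\rho\colon Y\to X$ satisfy $\rho^*\dv z_i=e_iB$ with $e_i\ge1$. Then $\rho^*a$ is $(n_1e_1+n_2e_2)$-bounded.
\end{lemma}

\begin{proof}
Put $\theta=z_1^{n_1}z_2^{n_2}$. On a neighborhood $V$ of $\dv\theta$ in $X\times\A^\nu$, consider the projection $p_0$ to $X$ and the map $p_1$ with coordinates
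\[
\bigl(z_1(1+\theta s_1),\ z_2(1+\theta s_2),\ x_3+\theta s_3,\ \dots,\ x_\nu+\theta s_\nu\bigr).
\]
They are $n_i$-congruent at the generic points of $\dv z_i$. So $p_1^*a-p_0^*a\in\tF(V,\dv z_1z_2)$ by Lemma \ref{lem:pure}. If $f,g$ are $(n_1e_1+n_2e_2)$-congruent, then $(\rho f,\rho g)$ factors through $(p_0,p_1)$ on a neighborhood of the boundary. The difference of the two pullbacks is then tame, by the tame Hasse--Arf theorem.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $L/L_0$ be a finite extension of fields as above, with ramification index $e$. Let $b\in F(L)$ be $c$-bounded. Then $\Tr_{L/L_0}b$ is tame if $c<e-1$. If $L/L_0$ is tamely ramified, it suffices that $c<e$.
\end{lemma}

\begin{proof}
Represent the extension by a finite morphism of charts $\pi\colon(X,Z)\to(X_0,Z_0)$ such that $b$ is $c$-bounded on $X$.

First suppose that $L/L_0$ is tamely ramified. We may assume that $\pi$ is obtained from a finite \'etale cover by extracting an $e$-th root of an equation of the boundary, with $e$ invertible in $k$. Let $f,g\colon(Y,B)\to(X_0,Z_0)$ be $c/e$-congruent, and let $K$ be the henselian field at a generic point of $B$. Hensel's lemma gives a Galois-equivariant bijection between the lifts of $f$ and of $g$ to $X(K^{\mathrm{sep}})$. Corresponding lifts $\tilde f,\tilde g$ are congruent modulo the same ideal as $f,g$, so they are $c$-congruent. Summing over Galois orbits, with fields of definition $K'$, we see that
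\[
f^*\Tr b-g^*\Tr b=\sum\Tr_{K'/K}(\tilde f^*b-\tilde g^*b)
\]
is tame. By Lemma \ref{lem:pure}, $\Tr b$ is $c/e$-bounded. Since $c/e<1$, it is tame by Theorem \ref{thm:A}.

In general, we deform $\pi$ to reduce to this case. Choose $e'\in\{e-1,e\}$ invertible in $k$. Let $(z,x_i)$ and $(t,y_i)$ be the coordinates on $X$ and $X_0$. Let $R$ and $R_0$ be the henselizations of $X\times\A^1$ and $X_0\times\A^1$ at the generic points of $Z\times\{0\}$ and $Z_0\times\{0\}$, and let $\eta$ be the new variable. The formulas
\[
t\mapsto\pi^*t+\eta z^{e'},\qquad y_i\mapsto\pi^*y_i+\eta x_i,\qquad\eta\mapsto\eta
\]
lift $\mathcal O_{L_0}\to\mathcal O_L$ to a homomorphism $R_0\to R$. It is finite because it is the henselization of a quasi-finite map, and flat because both rings are regular of dimension two.

Consider the trace $\tilde b\in F(R_0[1/t])$ of the pullback of $b$. At the prime $(z)$ above $(t)$, the ramification index is $e'>c$. The residue extension there is separable, since its Jacobian determinant is a monic polynomial in $\eta$. At every other prime above $(t)$, the class $b$ is regular. By the first case, $\tilde b$ is tame at the generic point of $\dv t$. Lemma \ref{lem:pure} gives $\tilde b\in\tF(R_0,\dv t)$. Restricting to $\eta=0$ proves the lemma.
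\end{proof}

\begin{lemma}\label{lem:three}
Let $Z\in\Sm_k$ admit a coordinate, and let $n\ge1$ be an integer. If $a\in F(Z\times\A^1)$ is $n$-bounded along $Z\times\{\infty\}$, then $a\in\tF(Z\otimes\bcube^{n+3})$.
\end{lemma}

\begin{proof}
Choose a compactification $\overline Z$ and an effective Cartier divisor $\Theta$ with support $\overline Z-Z$, such that $a\in\tF((\overline Z,\Theta)\otimes\bcube^r)$ for some $r$. Let
\[
\gamma\colon U\otimes\bcube\to(\overline Z,3\Theta)\otimes\bcube^{n+2}
\]
be a prime modulus correspondence, with $U$ connected. It suffices to show that $\gamma^*a$ lies in $F(U)=\tF(U\otimes\bcube)$. By Lemma \ref{lem:pure}, we only need to check that it is tame over the henselian field $L_0$ of $U\times\{\infty\}$.

Over $L_0$, the class $\gamma^*a$ is a sum of terms $\Tr_{L/L_0}\rho^*a$. Here $L$ is the field of a chart $(C,B)$ on the normalized closure of $\gamma$, and $\rho=(\rho_1,\rho_2)\colon C\to\overline Z\times\PP^1$ is the projection. After shrinking $C$, write $\rho_1^*\Theta=sB$ and $\rho_2^*[\infty]=eB$. If $s=e=0$, the term is regular.

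Otherwise we claim that $\rho^*a\in F(L)$ is $(s+ne)$-bounded. If $e=0$, this follows from Theorem \ref{thm:A}(3). If $s=0$, it follows from Lemma \ref{lem:funct}. If both are positive, these two results show that $(\rho_1\times\mathrm{id})^*a$ is generically $s$-bounded along $B\times\PP^1$ and generically $n$-bounded along $C\times\{\infty\}$. The claim then follows from Lemma \ref{lem:cross}, applied to the graph of $\rho_2$.

By the modulus condition, the ramification index of $L/L_0$ is at least $3s+(n+2)e\ge s+ne+2$. So the trace is tame by Lemma \ref{lem:trace}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
The inclusion $\subset$ is Theorem \ref{thm:A}(3). Conversely, let $n=\sw(a)<r$. If $n=0$, use Theorem \ref{thm:A}(1) and the tame Hasse--Arf theorem. Otherwise $n$ is a positive integer and $a$ is $n$-bounded.

By excision, membership in $\tF(X,rZ)$ depends only on the wild part of $a$. By Proposition \ref{prop:expand} and Lemma \ref{lem:funct}, we may therefore assume that $a\in F(Z\times\A^1)$ and that the boundary is $Z\times\{\infty\}$. The pullback of $a$ under $x\mapsto x^N$ is $Nn$-bounded, so it lies in $\tF(Z\otimes\bcube^{Nn+3})$ by Lemma \ref{lem:three}. Taking the trace gives $Na\in\tF(Z\otimes\bcube^{n+3/N})$. The same argument puts $(N+1)a$ in this group. Hence it contains $a$, and we conclude by taking $N$ large.
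\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $Z\subset X$ be a smooth divisor. By Proposition \ref{prop:rec} and Theorem \ref{thm:A}(2), the Nisnevich sheaf $\tF_{(X,rZ)}$ on $X$ depends only on $\lceil r\rceil$. So $E$ satisfies the hypothesis of Corollary \ref{cor:round}, and the theorem follows.
\end{proof}

\end{document}
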